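# Pumping and factorial limits in distance automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** A distance automaton assigns to each word the least cost of an accepting run. It is *limited* if these costs are bounded over all accepted words. How large can the bound be for an automaton with $n$ states? The published estimates are $2^n-2$ from below and $2^{O(n^3)}$ from above.

We show that the answer is $2^{\Theta(n\log n)}$. We construct limited automata with $n$ states in which some word costs $(n-2)!$, so no bound of the form $2^{O(n)}$ is valid. Growth of order $2^{\Theta(n\log n)}$ persists over a two-letter alphabet.

For the upper bound we adapt a pumping method from the model checking of prompt formulas. Any accepted word of cost greater than $n^2\,n!\,(n+1)^n$ yields accepted words of arbitrarily large cost by repetition of factors. The lower bound also shows that the threshold used in bounded synthesis has the optimal order of growth.

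## 1 Introduction

Many questions in automata theory and verification ask whether some quantity admits a uniform bound. Distance automata are a basic tool for such questions. They and their extensions underlie the solutions of the star height problem [7, 9], the theory of regular cost functions [4], and boundedness results for fixed-point logics [1].

**Limitedness.** A distance automaton is a nondeterministic finite automaton whose transitions cost $0$ or $1$. The cost of a word is the least cost of an accepting run. Hashiguchi [6] proved that it is decidable whether the accepted words have bounded cost. Algebraic proofs were given by Leung [12] and Simon [20], and the problem is PSPACE-complete (see [9, 13]).

**Example 1.** Consider an automaton with three initial states $x,y,z$, of which $x$ is final. Identify each state with the least cost of reaching it. The letters act as follows, and unmentioned values do not change:
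$$a:\ y\leftarrow y+1,\qquad\qquad b:\ x\leftarrow\min(x,y)+1,\quad y\leftarrow z.$$
The word $(a^Nb)^N$ costs $N$, so the automaton is not limited. Repeating a single factor of a fixed word does not reveal this, because it leaves either the number of $b$'s or the length of the $a$-blocks bounded. The repetitions must be nested.

**Bounds on the limit.** Let $D(n)$ be the largest cost of an accepted word in a limited automaton with at most $n$ states. Hashiguchi [8] showed $D(n)\le 2^{4n^3+n\log(n+2)+n}$. Leung and Podolskiy [13] improved this to $2^{3n^3+n\log n+n-1}$.

In the other direction, Weber [21] gave limited automata with $n$ states that reach cost $2^n-2$. He also proved an upper bound of $3^n-1$ for finitely ambiguous automata. We know of no super-exponential lower bound in the literature.

Bojańczyk [2] later reduced limitedness to an $\omega$-regular game. His method, combined with Safra's determinization [17], can be made to give $D(n)\le 2^{O(n\log n)}$, although we have not seen this stated. The remaining question is whether the true growth is exponential, as it is for finitely ambiguous automata.

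**Pumping thresholds.** Busatto-Gaston, Oualhadj, Tible and Varacca [3] study a similar threshold for prompt Muller formulas on a system with state set $S$. They show that a single run violating the bound $|S|+1$ generates violations of all larger bounds. Their method is *multi-pumping*: several cycles are repeated, from left to right, and each repetition preserves the violations already obtained.

We carry this method over to distance automata. The difficulty is that repeating an inner factor can destroy the progress of an outer one. To prevent this, the two ends of the factor must agree on how the states are ordered by cost. The next example shows that an automaton can exploit this order.

**Example 2.** Suppose that a letter acts by $(r_1,r_2)\leftarrow(r_2,\min(r_1,r_2))$. If $r_1\le r_2$, it swaps the two values. Otherwise it destroys the larger one. So the letter can be read without loss only when the values are in a prescribed order.

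**Contributions and organisation.** We determine the order of growth of $\log D(n)$.

In Section 3 we prove a multi-pumping theorem, which gives $D(n)\le n^2\,n!\,(n+1)^n$. Its bookkeeping uses the trees of Safra [17] with the age order of Piterman [16], applied to intervals of costs. Beyond what the game method gives, it obtains the expensive words by pumping any one word above the threshold.

Section 4 contains our main result, $D(n)\ge (n-2)!$. Comparisons as in Example 2 make a counter follow an enumeration of permutations. A nest of counters, as in Example 1 and in Simon's automata [19], forces the permuted values to be distinct. Permutations are a classical source of factorial bounds for $\omega$-automata, going back to Michel [15]. Here they are stored in the relative sizes of costs.

Section 5 gives the application to bounded synthesis.

| | Lower bound | Upper bound |
|---|---|---|
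| Published bounds | $2^n-2$ [21] | $2^{O(n^3)}$ [8, 13] |
| Any alphabet | $(n-2)!$ (Thm. 11) | $n^2\,n!\,(n+1)^n$ (Thm. 4) |
| Two letters | $2^{\Omega(n\log n)}$ (Thm. 15) | $n^2\,n!\,(n+1)^n$ (Thm. 4) |

*Table 1. The largest limit of a limited distance automaton with $n$ states.*

## 2 Preliminaries

**Distance automata.** A *distance automaton* $\mathcal A$ has a finite set $Q$ of states, a finite alphabet $\Sigma$, sets $I,F\subseteq Q$ of initial and final states, and transitions in $Q\times\Sigma\times Q$. Each transition has cost $0$ or $1$, and the cost of a path is the sum of the costs of its transitions.

For a word $w$, let $d_w(q)$ be the least cost of a path labelled $w$ from $I$ to $q$, with $\min\emptyset=\infty$. Put $\mathcal A(w)=\min_{q\in F}d_w(q)$. The word is *accepted* if $\mathcal A(w)<\infty$. The automaton is *limited* if the supremum of $\mathcal A(w)$ over accepted words is finite. This supremum is its *limit*.

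**Problem 3 (Largest limit).** How does the largest limit $D(n)$ of a limited automaton with at most $n$ states grow with $n$?

**Registers.** We may regard each state $q$ as a register holding $d_w(q)$. Initial states start at $0$ and the others at $\infty$. A letter performs a simultaneous assignment in which each register receives a minimum of terms of the form $p$ or $p+1$, with $p\in Q$. Conversely, every such assignment defines the transitions of a letter.

**Pumping and confinement.** A *pumping* replaces a word $xvy$ by $xv^\ell y$ for some $\ell\ge1$. A *multi-pumping* of $w$ is the result of a finite sequence of pumpings. Unlike in [3], a repeated factor may contain earlier repetitions.

For $X,Y\subseteq Q$ and $N\ge1$, we write
$$X\rhd_N^{v}Y$$
if every path labelled $v$ that starts in $X$ and costs less than $N$ ends in $Y$. This relation composes: $X\rhd_N^uY$ and $Y\rhd_N^vZ$ imply $X\rhd_N^{uv}Z$.

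## 3 Pumping an expensive word

Put $B_n=n^2\,n!\,(n+1)^n$. This section proves the following theorem.

**Theorem 4.** *Let $\mathcal A$ have $n$ states, and suppose $B_n<\mathcal A(w)<\infty$. For every $N\ge1$, some multi-pumping $w^{(N)}$ of $w$ satisfies $N\le\mathcal A(w^{(N)})<\infty$. In particular, $D(n)\le B_n$.*

Fix $w=a_1\cdots a_m$ and an accepting path $p_0\cdots p_m$ labelled $w$. Write $d_t$ for $d_{a_1\cdots a_t}$.

### 3.1 Layouts

We scan $w$ from left to right and record which sets of states later repetitions must respect.

**Definition 5 (Layout).** A *layout* at position $t$ is a finite rooted tree, possibly empty, whose nodes are called *blocks*.

- The blocks are linearly ordered by *age*, and a parent is older than its children.
- The *list* of the layout is the preorder traversal that visits children from youngest to oldest.
- Each block $\nu$ has a *level* $\ell(\nu)\in\mathbb N$, and levels are nondecreasing along the list.

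A layout determines the following sets of states.

- $M(\nu)=\{q:d_t(q)\le\ell(\nu)\}$.
- $L(\nu)=M(\kappa)$, where $\kappa$ immediately precedes $\nu$ in the list. For the root, $L(\nu)=\emptyset$.
- $P(\nu)=M(\kappa)$, where $\kappa$ is the last block of the subtree of $\nu$.
- $T=M(\kappa)$, where $\kappa$ is the last block of the list. For the empty layout, $T=\emptyset$.

The *content* of $\nu$ is $M(\nu)\setminus L(\nu)$. Distinct blocks have disjoint contents.

Suppose that some block follows the subtree of $\nu$ in the list, and let $\nu^+$ be the first one. It is an older sibling of $\nu$ or of an ancestor of $\nu$. Hence $\nu^+$ is also the first block after $\nu$ that is older than $\nu$. We have
$$P(\nu)=L(\nu^+)\ \text{ if $\nu^+$ exists},\qquad P(\nu)=T\ \text{ otherwise}.\tag{1}$$

**Definition 6 (Type).** Number the blocks $1,\dots,j$ from oldest to youngest, and call this number the *rank*. The *type* of a layout at position $t$ consists of $p_t$, the number $j$, the content of the block of each rank, and the rank of the parent of each non-root block.

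The type determines $T$, and it determines $L$, $M$ and $P$ for each rank.

A layout with $j\ge1$ blocks, all of nonempty content, has $j\le n$. There are $(j-1)!$ choices for the parents and at most $(j+1)^n$ choices for the contents. So the number of types of such layouts is at most
$$n\sum_{j=1}^n(j-1)!\,(j+1)^n\ \le\ n\cdot n!\,(n+1)^n\ =\ B_n/n.\tag{2}$$

### 3.2 Scanning the word

The scan produces a sequence of layouts, whose indices we call *moments*. It starts at position $0$ with one block of level $0$, so initially $T=I$. Consecutive moments are separated by one of four *events*.

- **Read.** The position increases by one. Every existing block $\nu$ receives a new child of level $\ell(\nu)+1$. The new blocks are younger than all others and are ordered arbitrarily among themselves.
- **Flash $\nu$.** This applies if $\nu$ has empty content and has children. Its level becomes the largest level in its subtree, and its proper descendants are deleted.
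- **Erase $\nu$.** This applies if $\nu$ is a leaf with empty content. It is deleted.
- **Drop $\nu$.** This applies if there is an earlier moment $e$, with the same type as the current one, such that:
  1. $\nu$ existed at $e$, and neither $\nu$ nor any older block has been deleted since $e$;
  2. $\nu$ has flashed since $e$.

  For the chosen $e$, we take the oldest such $\nu$ and delete its whole subtree.

We apply Flash, Erase and Drop, in any order, for as long as possible. This terminates because each of them deletes a block. The resulting layout is *settled*. We then perform a Read, or stop if the position is $m$.

All contents in a settled layout are nonempty, so its levels increase strictly along the list. A Read therefore keeps the levels nondecreasing, and so do the other events. A surviving block never changes its parent, and surviving blocks keep their relative ages and their order in the list.

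Now fix $N\ge1$ and attach a word to each event.

- A Read from position $t$ gets $a_{t+1}$.
- A Flash or an Erase gets the empty word.
- A Drop that refers to moment $e$ gets $v^{2N}$, where $v$ concatenates the words of the events since $e$.

Let $w^{(N)}$ be the concatenation of all these words. A Drop repeats a suffix of the word produced so far, so $w^{(N)}$ is a multi-pumping of $w$.

**Example 7.** Take one state with a loop of cost $1$ on $a$. After the first Read, the root has empty content and its child contains the state. The root flashes, which restores the initial type. It is then dropped, and the scan inserts $a^{2N}$.

A block is *protected* in an event if it is present before and after the event and, when the event is Drop $\nu$, it is older than $\nu$. The next proposition says that each repetition preserves what the protected blocks have achieved. Primes refer to the layout after the event.

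**Proposition 8.** *Consider an event with word $u$ that leads from position $t$ to position $t'$.*

- *(a) The word $u$ labels a path from $p_t$ to $p_{t'}$.*
- *(b) $T\rhd_N^uT'$.*
- *(c) $L(\lambda)\rhd_N^uL'(\lambda)$ for every protected block $\lambda$.*
- *(d) $M(\lambda)\rhd_1^uM'(\lambda)$ for every protected block $\lambda$, unless the event is Flash $\lambda$.*

*Proof scheme.* Only Drop $\nu$ needs work. The sets attached to $\nu$ and to older blocks agree at both ends of the repeated factor $v$, so repeating $v$ respects them. Since $\nu$ flashes during $v$, a path that remains in $P(\nu)\setminus L(\nu)$ must pay at least $1$ for every two copies of $v$. Appendix A gives the full proof. ∎

### 3.3 Bounding the levels

**Lemma 9.** *Every block of the final layout has level at most $B_n$.*

*Proof.* Suppose that a final block has level $Y>B_n$. We trace it backwards and select one block, the *carrier*, at every moment.

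- If the carrier was just created by a Read, the previous carrier is its parent.
- If the carrier has just flashed, the previous carrier is the last block of its subtree before the Flash.
- Otherwise the previous carrier is the same block.

Going forwards, the carrier starts at level $0$. At each event it stays where it is, moves to a new child, or moves to a proper ancestor that flashes. A move to a child increases its level by one, and nothing else changes its level. So it moves to a child in exactly $Y$ Reads.

Consider the first settled moment after each of these Reads. By (2), the pair consisting of the type and the rank of the carrier takes at most $B_n$ values there. Thus two such moments $e<e'$ give the same pair, and the carrier moves to a child between them.

Let $\delta$ be the least depth of the carrier from $e$ to $e'$. Throughout this period the carrier has the same ancestor $\nu$ at depth $\delta$, where we count a block among its own ancestors. The type and the rank of the carrier agree at $e$ and $e'$, so $\nu$ has the same rank at both moments. New blocks are younger than $\nu$. Hence no block older than $\nu$ was deleted in between.

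The depth of the carrier is the same at $e$ and $e'$, is not constant, and attains $\delta$. At some event it therefore falls from a larger value to $\delta$, and that event is Flash $\nu$. So a Drop applies at $e'$, which contradicts the fact that $e'$ is settled. ∎

*Proof of Theorem 4.* Let $T_{\rm end}$ be the set $T$ of the final layout. By Lemma 9, its states satisfy $d_m(q)\le B_n$. Since $\mathcal A(w)>B_n$, it contains no final state.

Composing Proposition 8(b) over all events gives $I\rhd_N^{w^{(N)}}T_{\rm end}$. Thus every accepting path labelled $w^{(N)}$ costs at least $N$. By Proposition 8(a), such a path exists. ∎

## 4 Automata with a factorial limit

The scan waits for a type to recur, and there are factorially many types. We now build automata in which a factorial wait cannot be avoided.

**Proposition 10.** *For every $k\ge2$ there is an automaton $\mathcal A_k$ with $k+2$ states and $k(k+1)/2$ letters such that:*

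1. *$d_w(q)\le k!+k$ for every word $w$ and every state $q$;*
2. *$\mathcal A_k(w)=k!$ for some word $w$.*

Together with Theorem 4, this answers Problem 3.

**Theorem 11.** *For $n\ge4$,*
$$(n-2)!\ \le\ D(n)\ \le\ n^2\,n!\,(n+1)^n.$$
*In particular, $D(n)=2^{\Theta(n\log n)}$.*

### 4.1 The construction

The registers are $r_1,\dots,r_k$, a counter $c$, and a register $z$. All are initial, and $r_k$ is final. Every letter performs $z\leftarrow z$, so $z$ makes the constant $0$ available in assignments.

**Step letters.** For $1\le i<j\le k$, the letter $s_{i,j}$ performs
$$c\leftarrow\min(c,r_1,\dots,r_k)+1,\qquad (r_i,r_j)\leftarrow\bigl(r_j,\min(r_i,r_j)\bigr),$$
and then reverses the contents of $r_{i+1},\dots,r_k$.

**Carry letters.** Put
$$y_0=\infty,\qquad y_i=\min(r_1,\dots,r_i)\quad(1\le i\le k),\qquad y_{k+1}=\min(y_k,c).$$
For $1\le j\le k$, the letter $g_j$ computes
$$b_i=\begin{cases}y_i&\text{if } i<j,\\ \min(y_{j-1},\,y_{j+1}+1)&\text{if } i=j,\\ 0&\text{if } i>j,\end{cases}$$
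and performs $(r_1,\dots,r_k)\leftarrow(b_k,\dots,b_1)$ and $c\leftarrow0$.

In both cases, each new value is a minimum of old values, each increased by $0$ or $1$. So these assignments define a distance automaton.

The *profile* $x_1\ge\dots\ge x_k$ is the list of the values $r_1,\dots,r_k$ in sorted order. We also write $x_{k+1}$ for $c$, which need not be at most $x_k$.

**Lemma 12.** *Let $1\le j\le k$.*

- *(i) Only the letter $g_j$ can increase $x_j$.*
- *(ii) After $g_j$, the value of $x_j$ is at most the old value of $\min(x_j,x_{j+1})+1$, and $x_{j+1}=0$.*
- *(iii) If $x_1>\dots>x_k$ and a step letter preserves the profile, then it strictly increases $(r_1,\dots,r_k)$ in lexicographic order.*

*Proof.* A step letter may lower one of the values $r_1,\dots,r_k$, and otherwise only permutes them. So it increases no entry of the profile.

After a carry letter, the profile is $b_1\ge\dots\ge b_k$. A minimum of $i$ registers is at most the $i$-th largest register, so $y_i\le x_i$ for $i\le k$. It follows that $y_{j+1}\le\min(x_j,x_{j+1})$, also when $j=k$. This gives (i) and (ii).

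For (iii), suppose that $s_{i,j}$ preserves a profile with distinct entries. Then $r_i<r_j$, since otherwise the value $r_i$ would disappear. The letter leaves the first $i-1$ registers unchanged and increases the $i$-th. ∎

### 4.2 The automaton is limited

By Lemma 12(iii), the counter cannot climb far while the profile stays fixed and has distinct entries. Ties do allow it to keep climbing. The next lemma shows that ties give only a small gain. For $0\le j\le k$, put
$$\theta_j=k!-1+(k-j).$$
A *period* is a sequence of consecutive register configurations reached while reading a word.

**Lemma 13.** *Let $0\le j\le k$. Consider a period during which $x_1,\dots,x_j$ are constant and satisfy $x_1>\dots>x_j>\theta_j$. (For $j=0$ this imposes no condition.) If $x_{j+1}=0$ at the start of the period, then $x_{j+1}\le\theta_j$ throughout it.*

*Proof.* We use downward induction on $j$.

Let $j=k$. Each carry letter resets $c$, and each step letter adds at most one to it. During the period the profile is constant and has distinct entries. These entries have $k!$ orderings, so by Lemma 12(iii) at most $k!-1$ step letters occur in succession. Thus $c\le k!-1=\theta_k$.

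Now let $j<k$, and suppose that $x_{j+1}$ exceeds $\theta_j$ during the period. Consider the first letter that makes it do so. By Lemma 12(i), this letter is $g_{j+1}$. By Lemma 12(ii), the configuration just before it satisfies
$$x_{j+1}=\theta_j,\qquad x_{j+2}\ge\theta_j.\tag{3}$$

Let $J$ be the longest subperiod that ends at this configuration and in which $x_{j+1}=\theta_j$ throughout. At the start of the original period we had $x_{j+1}=0<\theta_j$, and $x_{j+1}$ has not yet exceeded $\theta_j$. So $J$ begins just after a letter that increases $x_{j+1}$. That letter is $g_{j+1}$, and it sets $x_{j+2}=0$.

During $J$, the values $x_1,\dots,x_{j+1}$ are constant and strictly decreasing, and $x_{j+1}=\theta_j>\theta_{j+1}$. The induction hypothesis gives $x_{j+2}\le\theta_{j+1}<\theta_j$ throughout $J$. This contradicts (3). ∎

Applying the lemma with $j=0$ to the whole computation gives $x_1\le k!+k-1$ after every word. The updates of $c$ then give $c\le k!+k$. This proves Proposition 10(1).

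### 4.3 Reaching the factorial

Call a configuration *ready* if $r_1\le\dots\le r_k$ and $c=0$. The initial configuration is ready, and so is every configuration just after a carry letter.

**Lemma 14.** *From a ready configuration with $x_1<k!$, some word leads to a ready configuration with a lexicographically larger profile. It increases $x_1$ by at most one.*

*Proof.* The lexicographic successor of a permutation $\pi$ is obtained by swapping suitable entries $\pi_i<\pi_j$ with $i<j$, and then reversing the entries after position $i$ [10, Algorithm L]. Let $\sigma$ be the word of $k!-1$ step letters that follows these operations from the increasing permutation to the decreasing one.

Label the contents of $r_1,\dots,r_k$ by $1,\dots,k$, in this order. The value is a nondecreasing function of the label. So whenever $\sigma$ uses $s_{i,j}$, we have $r_i\le r_j$, and the letter only permutes the contents. After $\sigma$, the profile is unchanged, $r_i=x_i$ for all $i\le k$, and
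$$c=\min(k!-1,\,x_k+1)\ge x_k.$$
Consequently $y_i=x_i$ for $1\le i\le k$, and $y_{k+1}=x_k$.

Let $j$ be least with $x_j=x_k$. Then $y_{j+1}=x_j$ and $y_{j-1}>x_j$. So $g_j$ produces a ready configuration with profile
$$(x_1,\dots,x_{j-1},\,x_j+1,\,0,\dots,0).\qquad∎$$

Only finitely many profiles have $x_1<k!$. Repeated use of Lemma 14 therefore reaches a ready configuration with $r_k=x_1=k!$. This proves Proposition 10(2), and with it Theorem 11.

### 4.4 A two-letter alphabet

The alphabet of $\mathcal A_k$ grows with $k$. The order of growth of the limit does not depend on this.

**Theorem 15.** *There is a constant $C$ such that, for every $k\ge2$, some limited automaton over two letters has at most $Ck$ states and limit at least $k!$. Hence the largest limit over two letters is also $2^{\Theta(n\log n)}$.*

*Proof scheme.* We spell out each letter of $\mathcal A_k$ as its matrix of costs. An automaton with $2(k+2)$ states can apply a matrix presented in this way. A second component, with $O(k)$ states, gives cost $0$ to every input that does not come with a valid certificate for its matrices. Appendix B gives the full proof. ∎

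## 5 Discussion and conclusion

We end with two consequences and the questions that remain.

**Larger costs.** Suppose that transitions have costs in $\{0,\dots,W\}$. Replacing every positive cost by $1$ changes the cost of a word by a factor of at most $W$. The largest limit therefore lies between $W(n-2)!$ and $WB_n$, where the lower bound comes from scaling the costs of $\mathcal A_{n-2}$.

**Bounded synthesis.** In reactive synthesis, a strategy answers each input letter with an output letter. Let the specification be a universal co-Büchi automaton with $n$ states. A strategy *wins* if, on every resulting infinite word, each run takes finitely many rejecting transitions.

If some strategy wins, then some strategy keeps the number of rejecting transitions on every run below $2^{O(n\log n)}$ [5, 11, 18]. This threshold is what makes bounded synthesis complete. Marking rejecting states instead of transitions changes $n$ by at most a factor of two. Our automata give a matching lower bound, through the game of [2].

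**Corollary 16.** *For every $k\ge2$ there is a universal co-Büchi automaton with $k+4$ states for which some strategy wins, but every winning strategy admits a run with at least $k!$ rejecting transitions.*

*Proof.* Let $Q$ be the state set of $\mathcal A_k$. The inputs are the letters of $\mathcal A_k$, and the outputs are the functions $\gamma:Q\to Q$. Call $\gamma$ *valid* for the input $a$ if $(\gamma(q),a,q)$ is a transition for every $q$.

The specification has the states of $Q$, all initial, and two sinks. The sink *bad* has a rejecting loop, and the sink *good* has a non-rejecting loop. On an invalid output, every state of $Q$ moves to *bad*. On a valid output, a state $p$ moves to *good* and to every $q$ with $\gamma(q)=p$. The move to $q$ is rejecting exactly when $(p,a,q)$ costs $1$, and the move to *good* is not rejecting.

Consider the strategy that lets $\gamma(q)$ be the predecessor of $q$ on a cheapest path. A run that is in $q$ after the input $w$ has then taken $d_w(q)\le k!+k$ rejecting transitions. So this strategy wins.

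Conversely, following valid outputs backwards from any state yields a finite run inside $Q$. A winning strategy therefore never gives an invalid output. Supply it with a word $w$ such that $\mathcal A_k(w)=k!$, and follow its outputs backwards from $r_k$. The resulting run takes at least $k!$ rejecting transitions, and it extends to an infinite run through *good*. ∎

**Future work.** We have not determined the constant in the exponent. Our bounds place $\log D(n)/(n\log n)$ between $1-o(1)$ and $2+o(1)$. The gap reflects the two orders recorded in a type, by cost and by age, of which the lower bound uses only one. It would also be useful to know the corresponding threshold for the nested distance desert automata of [9], as a function of both the number of states and the nesting depth.

## References

1. A. Blumensath, M. Otto, M. Weyer. Decidability results for the boundedness problem. *Logical Methods in Computer Science* 10(3), 2014.
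2. M. Bojańczyk. Star height via games. *LICS*, 2015.
3. D. Busatto-Gaston, Y. Oualhadj, L. Tible, D. Varacca. Promptness and fairness in Muller LTL formulas. arXiv preprint, 2022.
4. T. Colcombet. The theory of stabilisation monoids and regular cost functions. *ICALP*, 2009.
5. E. Filiot, N. Jin, J.-F. Raskin. An antichain algorithm for LTL realizability. *CAV*, 2009.
6. K. Hashiguchi. Limitedness theorem on finite automata with distance functions. *Journal of Computer and System Sciences* 24, 1982.
7. K. Hashiguchi. Algorithms for determining relative star height and star height. *Information and Computation* 78, 1988.
8. K. Hashiguchi. New upper bounds to the limitedness of distance automata. *Theoretical Computer Science* 233, 2000.
9. D. Kirsten. Distance desert automata and the star height problem. *RAIRO Theoretical Informatics and Applications* 39, 2005.
10. D. E. Knuth. *The Art of Computer Programming*, Volume 4A, Section 7.2.1.2. Addison-Wesley, 2011.
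11. O. Kupferman, M. Y. Vardi. Safraless decision procedures. *FOCS*, 2005.
12. H. Leung. Limitedness theorem on finite automata with distance functions: an algebraic proof. *Theoretical Computer Science* 81, 1991.
13. H. Leung, V. Podolskiy. The limitedness problem on distance automata: Hashiguchi's method revisited. *Theoretical Computer Science* 310, 2004.
14. A. R. Meyer, L. J. Stockmeyer. The equivalence problem for regular expressions with squaring requires exponential space. *SWAT*, 1972.
15. M. Michel. Complementation is more difficult with automata on infinite words. Manuscript, CNET, Paris, 1988.
16. N. Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. *Logical Methods in Computer Science* 3(3), 2007.
17. S. Safra. On the complexity of ω-automata. *FOCS*, 1988.
18. S. Schewe, B. Finkbeiner. Bounded synthesis. *ATVA*, 2007.
19. I. Simon. The nondeterministic complexity of a finite automaton. In *Mots*, Hermès, 1990.
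20. I. Simon. On semigroups of matrices over the tropical semiring. *RAIRO Theoretical Informatics and Applications* 28, 1994.
21. A. Weber. Distance automata having large finite distance or finite ambiguity. *Mathematical Systems Theory* 26, 1993.

## A Pumping preserves the protected sets

*Proof of Proposition 8.* We use induction on the sequence of events.

**Read.** Item (a) holds by the choice of the path $p_0\cdots p_m$. A transition from $q$ to $q'$ on $a_{t+1}$ with cost $\varepsilon$ satisfies
$$d_{t+1}(q')\le d_t(q)+\varepsilon.$$
Taking $\varepsilon=0$ gives (d).

For the root, (c) is vacuous. Otherwise let $\kappa$ precede $\lambda$ in the list before the event. Afterwards, $\lambda$ is preceded by the new child of $\kappa$, which has level $\ell(\kappa)+1$. Every transition on $a_{t+1}$ from $L(\lambda)$ therefore ends in $L'(\lambda)$, which proves (c). The same argument with the last block proves (b). If the layout is empty, (b) is vacuous.

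**Flash and Erase.** The word is empty and the position is unchanged, so (a) holds.

Flash $\nu$ gives $\nu$ the level of the last block of its subtree. It preserves $T$, every surviving set $L(\lambda)$, and every surviving set $M(\lambda)$ with $\lambda\ne\nu$.

Erase $\nu$ changes $L(\nu^+)$, or $T$ if $\nu^+$ does not exist, from $M(\nu)$ to $L(\nu)$. These two sets are equal, and nothing else changes. So (b), (c) and (d) hold for both events.

**Drop $\nu$.** Let $e$ be the earlier moment and $e'$ the moment just before the Drop. Let $v$ concatenate the words of the events from $e$ to $e'$, so that $u=v^{2N}$.

Call $\nu$ and the blocks older than $\nu$ *senior*. They are present at every moment from $e$ to $e'$. Any intermediate Drop deletes only blocks younger than $\nu$, so the senior blocks are protected in every intermediate event. They also have the same ranks at $e$ and $e'$.

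Since the two types agree, the state $p_t$, the set $T$, and the sets $L$, $M$, $P$ of each senior block are the same at $e$ and $e'$. Moreover, no block older than $\nu$ flashes in between, because we chose the oldest eligible block.

By the induction hypothesis and composition, $v$ labels a cycle at $p_t$, and
$$\begin{aligned}
T&\rhd_N^vT,\\
L(\lambda)&\rhd_N^vL(\lambda)&&\text{for every senior }\lambda,\\
M(\lambda)&\rhd_1^vM(\lambda)&&\text{for every $\lambda$ older than }\nu.
\end{aligned}\tag{4}$$
The same statements hold for $v^{2N}$. Deleting a subtree changes no surviving level, so (a) and (d) follow.

Among the sets in (b) and (c), the deletion changes only one: $L(\nu^+)$, or $T$ if $\nu^+$ does not exist. By (1), it changes this set from $P(\nu)$ to $L(\nu)$. It remains to prove
$$P(\nu)\rhd_N^{v^{2N}}L(\nu).\tag{5}$$

Recall that $\nu^+$ is the first block after $\nu$ that is older than $\nu$. It is therefore the same senior block from $e$ to $e'$, or it is absent throughout. By (1) and the induction hypothesis, a path of cost less than $N$ cannot leave the current set $P(\nu)$ during any intermediate event. In particular, $P(\nu)\rhd_N^vP(\nu)$.

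We first show that
$$P(\nu)\rhd_1^{vv}L(\nu).\tag{6}$$
Take a path of cost $0$ labelled $vv$ that starts in $P(\nu)$. Follow it twice through the events from $e$ to $e'$. This makes sense because the sets of $\nu$ agree at $e$ and $e'$.

1. The path is always in the current set $P(\nu)$.
2. Just after a Flash $\nu$ in the first pass, $M(\nu)=P(\nu)$. So the path is then in $M(\nu)$.
3. From then on it stays in $M(\nu)$. This follows from (d) for events other than Flash $\nu$, while Flash $\nu$ only enlarges $M(\nu)$.
4. Just before a Flash $\nu$ in the second pass, $M(\nu)=L(\nu)$. So the path is then in $L(\nu)$, and by (c) it stays there.

This proves (6).

Finally, take a path labelled $(vv)^N$ that starts in $P(\nu)$ and costs less than $N$. It is in $P(\nu)$ at the start of each factor $vv$. One of these $N$ factors costs $0$, so by (6) the path is in $L(\nu)$ at the end of that factor. By (4), it also ends in $L(\nu)$. This proves (5). ∎

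## B Reduction to two letters

*Proof of Theorem 15.* Put $n=k+2$, and number the states of $\mathcal A_k$ from $0$ to $n-1$. A letter $a$ has an $n\times n$ matrix whose entry $(p,q)$ is the cost of $(p,a,q)$, or $\infty$ if that transition is absent.

Let $\langle a\rangle$ list this matrix row by row, with a semicolon after each row and $\#$ at the end. Extend $\langle\cdot\rangle$ to words by concatenation.

**Reading matrices.** Define an automaton $\mathcal R$ with registers $u_0,\dots,u_{n-1}$ and $v_0,\dots,v_{n-1}$. The $u_i$ are initial, and the $u_i$ corresponding to $r_k$ is final. To *rotate* one of these two banks is to move the content of index $i+1$ to index $i$, modulo $n$. The symbols act as follows.

- An entry $\varepsilon\in\{0,1,\infty\}$ performs $v_0\leftarrow\min(v_0,u_0+\varepsilon)$ and then rotates the bank $v$.
- A semicolon rotates the bank $u$.
- The symbol $\#$ performs $u_i\leftarrow v_i$ and $v_i\leftarrow\infty$ for all $i$.

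When entry $(p,q)$ is read, $u_0$ holds the old value of state $p$, and $v_0$ holds the minimum accumulated so far for state $q$. Each row rotates $v$ exactly $n$ times. Reading $\langle a\rangle$ therefore applies the update of $a$ to the bank $u$, and
$$\mathcal R(\langle w\rangle)=\mathcal A_k(w).$$

**Certifying the matrices.** The matrix entries of $s_{i,j}$ and $g_j$ can be computed from $k$ and the indices in space $O(k)$. So there is a fixed nondeterministic Turing machine that uses $O(k)$ cells on input $1^k$ and whose halting computations print exactly the words $\langle w\rangle$. It repeatedly chooses a letter and prints its matrix, or halts. We let it print each symbol by entering a designated control state.

Write a halting computation as its sequence of configurations, padded to a common length $O(k)$ and separated by markers. Call such a word a *trace*. Traces are words over an alphabet independent of $k$. The printed word is the image of the trace under a fixed morphism $\eta$, which maps designated control states to their output symbols and erases everything else.

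The words that are not traces are recognized by a nondeterministic automaton with $O(k)$ states. This is the standard construction of [14]. The automaton guesses one of three errors:

- a malformed configuration;
- an incorrect first or last configuration;
- a violation of the transition table at corresponding positions of two consecutive configurations.

Give all its transitions cost $0$.

Take the disjoint union of this automaton with a copy of $\mathcal R$ that reads the image of its input under $\eta$. In that copy, erased symbols act as loops of cost $0$. The union has $O(k)$ states. A word that is not a trace costs $0$, and a trace that prints $\langle w\rangle$ costs $\mathcal A_k(w)$. By Proposition 10, the union is limited and its limit is at least $k!$.

**Binary coding.** Encode the fixed alphabet by binary blocks of equal length. The new automaton stores the bits of the current block and performs the original transition on the last bit. It accepts only at block boundaries, and it has no transition that completes an unused block. This multiplies the number of states by a constant and preserves the set of finite costs.

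The matching upper bound over two letters follows from Theorem 4. ∎
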